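\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}

\begin{document}

\title[The Schneider-Siegel theorem on Hecke orbits]{A short proof of the Schneider-Siegel theorem for harmonic weak Maass forms on Hecke orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular $j$-function takes transcendental values at the algebraic points of the upper half plane that are not CM points. Choi and Lim proved an analogue for the values $f(T_m.Q_\tau)$ of a harmonic weak Maass form $f$ of weight $0$ and prime level on the Hecke orbits of a point $\tau$. We give a short proof of their theorem. It rests on the observation that the forms $f|T_m$ span all forms of the same kind modulo modular functions defined over $\Qb$. The proof treats CM and non-CM points together, and it does not need the assumption that $\xi_0(f)$ is a Hecke eigenform.
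\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}
Let $\HH$ be the upper half plane, and write $q=e^{2\pi iz}$ for $z\in\HH$. A point $\tau\in\HH$ is a CM point if it is quadratic over $\QQ$. The theory of complex multiplication and the transcendence theorem of Schneider \cite{Schn} and Siegel \cite{Si} together give the following property of the modular invariant $j$.

\begin{thmA}[Kronecker, Weber, Schneider, Siegel]
For an algebraic number $\tau\in\HH$, the value $j(\tau)$ is algebraic exactly when $\tau$ is a CM point.
\end{thmA}

Choi and Lim \cite{CL} found a version of this theorem for harmonic weak Maass forms. To state it, fix a positive integer $N$ and give $X:=X_0(N)$ its usual model over $\QQ$. Write $\infty\in X(\QQ)$ for the cusp $i\infty$. For $\tau\in\HH$, write $Q_\tau$ for its image in $X$, and put $D_\tau:=\infty-Q_\tau$. For a function $f$ on $\Gamma_0(N)\backslash\HH$, put
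\[
f(T_m.Q_\tau)=(f|T_m)(\tau):=\sum_{\substack{ad=m\\ d>0}}\ \sum_{b \bmod d} f\left(\frac{a\tau+b}{d}\right).
\]
\emph{The index $m$ of a Hecke operator is always a positive integer prime to $N$.} Let $S_2$ be the space of cusp forms of weight $2$ on $\Gamma_0(N)$, with Petersson inner product $(\cdot,\cdot)$. A Hecke eigenform is a nonzero common eigenvector of the $T_m$ in $S_2$. Finally, put $\xi_0(f):=2i\,\overline{\partial f/\partial\bar z}$.

\begin{dfn}
Let $f$ be a harmonic weak Maass form of weight $0$ on $\Gamma_0(N)$ with $\xi_0(f)\in S_2$. We call $f$ \emph{arithmetic} if its principal part at $\infty$ lies in $\Qb[q^{-1}]$ and its principal parts at the other cusps of $X$ are constant.
\end{dfn}

In \cite{CL} the constant term at $\infty$ is also required to vanish. We do not need this.

\begin{thmB}[Choi and Lim {\cite[Theorem 1.3 and Remark 1.4]{CL}}]
Let $N$ be prime and let $\tau\in\HH$ be algebraic. Let $f$ be an arithmetic form such that $\xi_0(f)$ is a Hecke eigenform and $(g,\xi_0(f))\neq0$ for every Hecke eigenform $g$. If $\tau$ is a CM point and a positive multiple of $D_\tau$ is principal, then all the values $f(T_m.Q_\tau)$ are algebraic. Otherwise, $f(T_m.Q_\tau)$ is transcendental for infinitely many $m$.
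\end{thmB}

We prove the following more general statement. By Theorem A, it contains Theorem B.

\begin{thm}\label{main}
Let $f$ be a nonconstant arithmetic form on $\Gamma_0(N)$ such that $(g,\xi_0(f))\neq0$ for every Hecke eigenform $g$. For any $\tau\in\HH$, the following are equivalent.
\begin{enumerate}
\item $f(T_m.Q_\tau)$ is algebraic for all $m$.
\item $f(T_m.Q_\tau)$ is algebraic for all but finitely many $m$.
\item $j(\tau)$ is algebraic, and a positive multiple of $D_\tau$ is principal.
\end{enumerate}
\end{thm}

Suppose that
\begin{equation}\label{levels}
N\geq23 \text{ is prime}\quad\text{and}\quad N\notin\{23,29,31,41,47,59,71\}.
\end{equation}
Then the two cusps are the only points $Q\in X(\Qb)$ for which a positive multiple of $\infty-Q$ is principal. This was conjectured by Coleman, Kaskel and Ribet, and proved by Baker \cite{Bak} and Tamagawa \cite{Tam}. Thus condition (3) never holds at these levels, and Theorem \ref{main} gives the following form of \cite[Theorem 1.5]{CL}.

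\begin{thm}\label{main2}
Let $N$ satisfy \eqref{levels}, and let $f$ be as in Theorem \ref{main}. For every $\tau\in\HH$, there are infinitely many $m$ for which $f(T_m.Q_\tau)$ is transcendental.
\end{thm}

\begin{rmk}
It matters here that $\xi_0(f)$ need not be an eigenform. Since $S_2$ has an orthogonal basis of eigenforms containing any given one, the two assumptions on $\xi_0(f)$ in Theorem B together force $\dim S_2=1$, which excludes the levels \eqref{levels}. The assumption of Theorem \ref{main} can be met at every prime level (see Remark \ref{period}).
\end{rmk}

The proof in \cite{CL} has two cases. For a non-CM point, it sieves a meromorphic modular form with the operators $U_p$ and $V_p$ and follows the poles through the sieve. For a CM point, it expresses the values by regularized Petersson inner products, expands these in a basis of newforms, and applies Atkin-Lehner theory. Our proof uses none of these steps. A suitable combination of the forms $f|T_m$ is a nonconstant modular function over $\Qb$, so (2) forces $Q_\tau$ to be an algebraic point. By linear algebra, the $f|T_m$ span all arithmetic forms modulo such modular functions, so every arithmetic form has an algebraic value at $\tau$. Among these values are the Fourier coefficients of the canonical differential of the third kind of $D_\tau$. We then conclude, as \cite{CL} does, by a theorem of Scholl on such differentials. Scholl's theorem and Theorem A are the only transcendence results used, both here and in \cite{CL}.

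Several ingredients come from earlier work. Applying $T_p-\lambda_p$ to a harmonic form to obtain a weakly holomorphic form with algebraic coefficients is an idea used by Bruinier and Ono \cite{BO} and by Bruinier, Ono and Rhoades \cite{BOR}. In weight $1/2$, Bruinier and Schwagenscheidt \cite{BS} combine it with the descent of a linear system from $\CC$ to $\Qb$. The identity in Proposition \ref{coefficients} is due to Asai, Kaneko and Ninomiya \cite{AKN} for $N=1$. Versions for higher level appear in \cite{C}, \cite{BKLOR} and \cite[Section 3]{CL}. We include a direct proof.

Section \ref{Preliminaries} collects standard facts and states Scholl's theorem. Section \ref{Fourier} computes the Fourier expansion of the canonical differential, and Section \ref{Proofs} proves Theorem \ref{main}.

\section{Preliminaries}\label{Preliminaries}
We use the $q$-expansion principle in the following form: a meromorphic function or differential on $X$ is defined over $\Qb$ if and only if its Fourier coefficients at $\infty$ are algebraic. Since $j:X\to\mathbb{P}^1$ is a finite morphism over $\QQ$, the value $j(\tau)$ is algebraic if and only if $Q_\tau\in X(\Qb)$.

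\subsection{Harmonic weak Maass forms}
Let $\cA$ be the $\Qb$-vector space of arithmetic forms. Isolated singularities of bounded harmonic functions are removable. Hence $\cA$ is the space of complex-valued harmonic functions $h$ on $X\setminus\{\infty\}$ such that, near $\infty$,
\begin{equation}\label{expansion}
h=\sum_{n=0}^{r}a_h(-n)q^{-n}+(\text{a harmonic function vanishing at }q=0)
\end{equation}
with all $a_h(-n)\in\Qb$. The finite sum is the principal part of $h$. By the maximum principle, a harmonic function of this shape is determined by its principal part, even if complex coefficients are allowed. The form $\bar\partial h$ extends to an antiholomorphic differential on all of $X$.

By the classical existence theorem for harmonic functions on a compact Riemann surface \cite[Section II.4]{FK}, for each $n\geq0$ there is a form $j_n\in\cA$ with principal part $q^{-n}$. The $j_n$ are a basis of $\cA$ over $\Qb$, and $j_0=1$.

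Let $\cM\subset\cA$ be the space of rational functions on $X$ that are defined over $\Qb$ and regular away from $\infty$. These take algebraic values on $X(\Qb)\setminus\{\infty\}$.

\subsection{Hecke operators}\label{Hecke}
The operator $T_m$ preserves $\cA$ and multiplies the order of the pole at $\infty$ by $m$. Indeed, it sends $q^{-n}$ to $\sum_{d\mid(m,n)}d\,q^{-mn/d^2}$. It also preserves boundedness at the other cusps: if the denominator of $x\in\QQ$ is not divisible by $N$, then neither is that of $(ax+b)/d$ when $ad=m$.

On $S_2$, the usual operators $T_m$ commute, are self-adjoint, and have real algebraic eigenvalues. On both $\cA$ and $S_2$ we have
\begin{equation}\label{relations}
T_mT_n=\sum_{d\mid(m,n)}d\,T_{mn/d^2}.
\end{equation}
The map $\xi_0$ is antilinear. With our normalization of $T_m$ in weight $0$, the chain rule gives
\begin{equation}\label{commute}
\xi_0(h|T_m)=\xi_0(h)|T_m.
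\end{equation}

\subsection{Differentials of the third kind}\label{Differentials}
Fix $\tau\in\HH$ and a local coordinate $t$ on $X$ vanishing at $Q_\tau$. Again by \cite[Section II.4]{FK}, there is a real harmonic function $G$ on $X\setminus\{\infty,Q_\tau\}$, unique up to a constant, such that $G-\log|q|^2$ is harmonic at $\infty$ and $G+\log|t|^2$ is harmonic at $Q_\tau$. Then
\[
\Phi_\tau:=\partial G
\]
is a meromorphic differential with simple poles and residue divisor $D_\tau$. It is the \emph{canonical differential of the third kind} of $D_\tau$. Scholl deduced the following theorem from a result of Waldschmidt. It holds for divisors of degree zero on any smooth projective curve over $\Qb$; we state the case we need.

\begin{thm}[{\cite[Theorem 1]{Sch}}]\label{Scholl}
Suppose that $Q_\tau\in X(\Qb)$. Then a positive multiple of $D_\tau$ is principal if and only if $\Phi_\tau$ is defined over $\Qb$.
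\end{thm}

\section{Fourier coefficients of the canonical differential}\label{Fourier}
One application of Stokes' theorem identifies the coefficients of $\Phi_\tau$ with values of arithmetic forms.

\begin{prop}\label{coefficients}
For every $\tau\in\HH$, the expansion of $\Phi_\tau$ at $\infty$ is
\[
\Phi_\tau=\sum_{n\geq0}j_n(\tau)\,q^n\,\frac{dq}{q}.
\]
\end{prop}

\begin{proof}
Let $X_\varepsilon$ be the complement in $X$ of the small discs $|q|<\varepsilon$ and $|t|<\varepsilon$. Let $h\in\cA$, and let $\psi=\sum_{n\geq0}c(n)q^n\,dq/q$ be a differential on $X$ that is holomorphic except for at most simple poles at $\infty$ and $Q_\tau$. Integrating over the two boundary circles and using \eqref{expansion}, we get
\begin{equation}\label{boundary}
-\frac{1}{2\pi i}\lim_{\varepsilon\to0}\int_{\partial X_\varepsilon}h\psi
=\sum_{n\geq0}a_h(-n)c(n)+h(\tau)\operatorname{Res}_{Q_\tau}\psi .
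\end{equation}
Since $h$ and $G$ are harmonic on $X_\varepsilon$, we have there
\[
d(h\,\partial G+G\,\bar\partial h)=\bar\partial h\wedge\partial G+\partial G\wedge\bar\partial h=0.
\]
As $\bar\partial h$ is smooth on $X$ and $G$ has logarithmic singularities, Stokes' theorem gives
\[
\int_{\partial X_\varepsilon}h\,\Phi_\tau=-\int_{\partial X_\varepsilon}G\,\bar\partial h=O(\varepsilon|\log\varepsilon|).
\]
So, for $\psi=\Phi_\tau$ and $h=j_n$, equation \eqref{boundary} reads $0=c(n)-j_n(\tau)$.
\end{proof}

\section{Proofs}\label{Proofs}
We need two lemmas. The first lifts a linear relation in $S_2$ to a relation in $\cA$ with algebraic coefficients.

\begin{lem}\label{descent}
Let $h,h_1,\dots,h_s\in\cA$, where $s\geq0$. If $\xi_0(h)$ lies in the $\CC$-span of the $\xi_0(h_i)$, then
\[
h\in\Qb h_1+\dots+\Qb h_s+\cM.
\]
In particular, if $\xi_0(h)=0$, then $h\in\cM$.
\end{lem}

\begin{proof}
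Choose $c_i\in\CC$ such that $\xi_0(h-\sum c_ih_i)=0$. Then $h-\sum c_ih_i$ is meromorphic on $X$ and lies in a Riemann-Roch space $L(r\infty)$. Since $\infty$ is a rational point, this space has a basis $u_1,\dots,u_e$ in $\cM$. Thus
\[
h=\sum_i c_ih_i+\sum_k d_ku_k
\]
for some $d_k\in\CC$. This identity is equivalent to the equality of the principal parts of its two sides, which is a finite linear system in the $c_i$ and $d_k$ with algebraic coefficients. The system has a solution in $\CC$, so it has one in $\Qb$.
\end{proof}

The second lemma shows that $Q_\tau$ is algebraic, and it also disposes of finitely many exceptions.

\begin{lem}\label{recurrence}
Let $h\in\cA$ be nonconstant, let $\tau\in\HH$, and let $p\nmid N$ be a prime. If $(h|T_{p^k})(\tau)$ is algebraic for all large $k$, then $Q_\tau\in X(\Qb)$ and $h(\tau)$ is algebraic.
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_\ell$ be the eigenvalues of $T_p$ on $S_2$, where $\ell=0$ is allowed, and write
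\[
\prod_{i=1}^{\ell}(x^2-\lambda_ix+p)=\sum_{\nu=0}^{2\ell}r_\nu x^\nu .
\]
The $r_\nu$ are real and algebraic, with $r_0=p^\ell$ and $r_{2\ell}=1$. By \eqref{relations}, $T_{p^k}$ acts on the $\lambda_i$-eigenspace of $T_p$ by a scalar $\mu_k$, and $\mu_{k+2}-\lambda_i\mu_{k+1}+p\mu_k=0$ for $k\geq0$. Since $x^2-\lambda_ix+p$ divides the polynomial above, $\sum_\nu r_\nu\mu_{k+\nu}=0$. Hence $\sum_\nu r_\nu T_{p^{k+\nu}}$ annihilates $S_2$. By \eqref{commute} and Lemma \ref{descent},
\begin{equation}\label{wk}
w_k:=\sum_{\nu=0}^{2\ell}r_\nu\,h|T_{p^{k+\nu}}\in\cM\qquad\text{for all }k\geq0.
\end{equation}
The function $w_k$ is nonconstant, because $h$ has a pole at $\infty$ and the term $\nu=2\ell$ has a pole of higher order than the other terms.

For large $k$, the value $w_k(\tau)$ is algebraic by assumption. Thus $Q_\tau$ is a zero of the nonzero function $w_k-w_k(\tau)\in\Qb(X)$, and so $Q_\tau\in X(\Qb)$. It follows that $w_k(\tau)$ is algebraic for every $k\geq0$. Since $r_0\neq0$, descending induction on $k$ in \eqref{wk} shows that $(h|T_{p^k})(\tau)$ is algebraic for every $k\geq0$, and in particular for $k=0$.
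\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{coefficients}, the $q$-expansion principle and Theorem \ref{Scholl}, condition (3) is equivalent to
\begin{equation}\label{allvalues}
Q_\tau\in X(\Qb)\quad\text{and}\quad j_n(\tau)\in\Qb\ \text{ for all }n\geq0.
\end{equation}
This implies (1), because each $f|T_m$ is a $\Qb$-linear combination of the $j_n$. Clearly (1) implies (2). It remains to deduce \eqref{allvalues} from (2).

Given $m$, choose a prime $p\nmid mN$. The form $h=f|T_m$ is nonconstant, and $h|T_{p^k}=f|T_{mp^k}$. So (2) and Lemma \ref{recurrence} show that $Q_\tau\in X(\Qb)$ and that $(f|T_m)(\tau)$ is algebraic for every $m$.

The forms $\xi_0(f|T_m)=\xi_0(f)|T_m$ span $S_2$. Indeed, their span is stable under the Hecke operators by \eqref{relations}, and hence so is its orthogonal complement. If this complement were nonzero, it would contain a Hecke eigenform orthogonal to $\xi_0(f)$, contrary to the assumption. By Lemma \ref{descent}, each $j_n$ is therefore the sum of an element of $\cM$ and a finite $\Qb$-linear combination of the $f|T_m$. All these functions have algebraic values at $\tau$, so \eqref{allvalues} holds.
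\end{proof}

\begin{rmk}\label{period}
Although the proof does not need it, \eqref{boundary} also gives the period formula of \cite{CL}. Write $\psi=2\pi iF(z)\,dz$ and $z=x+iy$. Then $d(h\psi)=-2\pi i\,F\,\overline{\xi_0(h)}\,dx\wedge dy$, so \eqref{boundary} becomes the following variant of \cite[Proposition 3.5]{BF}:
\begin{equation}\label{pairing}
(F,\xi_0(h))_{reg}:=\lim_{\varepsilon\to0}\int_{X_\varepsilon}F\,\overline{\xi_0(h)}\,dx\,dy
=\sum_{n\geq0}a_h(-n)c(n)+h(\tau)\operatorname{Res}_{Q_\tau}\psi .
\end{equation}
Let $\tau$ be a CM point, and let $\psi$ be defined over $\Qb$ with residue divisor $D_\tau$. Let $f\in\cA$ be any form such that $\xi_0(f)$ is a Hecke eigenform, with eigenvalues $\lambda(m)$. By Lemma \ref{descent}, $f|T_m-\lambda(m)f\in\cM$. Together with \eqref{pairing}, this gives
\[
f(T_m.Q_\tau)+\lambda(m)\,(F,\xi_0(f))_{reg}\in\Qb .
\]
This corresponds to \cite[Theorem 1.2]{CL}. The formula printed there has the opposite sign and order of arguments, and a factor $m^{-1}$ that comes from a different normalization of $T_m$ in weight $0$.

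Taking $F=g\in S_2$ and $h=j_1$ in \eqref{pairing} shows that $(g,\xi_0(j_1))$ is the first Fourier coefficient of $g$. For prime $N$, every Hecke eigenform is a multiple of a normalized newform, so this coefficient is nonzero. Hence $f=j_1$ satisfies the assumption of Theorem \ref{main} at every prime level.
\end{rmk}

\end{document}
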